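\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SNP}{\mathrm{SNP}}
\newcommand{\inorm}[1]{\|#1\|_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem*{hypothesis}{XOR Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Finding a Sparse Noisy Parity Is as Hard as Noisy XOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we see uniformly random points of $\pmo^n$, each labeled by a noisy parity of $k$ unknown coordinates. A folklore conjecture says that finding these coordinates takes time $n^{\Omega(k)}$, and many lower bounds in learning theory rest on it. We derive the conjecture, for large fixed $k$ and every fixed noise rate, from a hypothesis about a different problem. The hypothesis is that for random noisy $d$-XOR, the known tradeoff between time and number of equations is optimal up to the constant in the exponent.

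The main result is an unconditional reduction. An algorithm that finds $k$-sparse noisy parities in time $T$ yields an algorithm that runs in time $\poly(2^k,T)$ and solves noisy $d$-XOR on $\ell$ variables with $O(\ell^{d/2}/k^{d/2-1})$ equations. The best known algorithms at this density take time $\ell^{\Theta(k)}$. The proof combines random Fourier projections with a reverse hypercontractive inequality. It also reduces the standard learning parity with noise (LPN) problem to sparse noisy parity.

As an application, we show that query access to a distribution does not make it easy to find its skewed subcubes or its large low-degree Fourier coefficients. This answers a question of Gopalan, Levin and Wieder in the negative, under either the XOR hypothesis or subexponential hardness of LPN.
\end{abstract}

\section{Introduction}

Fix an unknown set $S\subseteq[n]$ of size $k$. We are shown samples $(x,y)$, where $x$ is uniform in $\pmo^n$ and $y$ is the parity $\chi_S(x)=\prod_{i\in S}x_i$, flipped with probability $\eta$. For constant $\eta<1/2$, the set $S$ is determined by $O(k\log n)$ samples, and exhaustive search finds it in time about $n^k$. Faster algorithms are known \cite{GRV11,Val15,KKK18}, but they only lower the constant in the exponent. The \emph{sparse noisy parity conjecture} asserts that time $n^{o(k)}$ is impossible.

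The evidence for the conjecture has come mainly from restricted models of computation. The obvious reduction from LPN places an LPN secret on $k$ of the coordinates. It cannot give a lower bound above $2^k$, so it says nothing in the range $k\le\log n$ where the conjecture is usually applied.

We connect the conjecture to \emph{noisy $d$-XOR} \cite{Fei02,Ale03}, where the secret is arbitrary and each equation involves only $d$ variables. In one problem the secret is sparse, and in the other the equations are. The first allows unlimited samples, while the second becomes easy once there are enough equations. Nevertheless, we show that any algorithm for the first problem solves the second, with no loss beyond a constant factor in the exponent.

\subsection{Motivation}

\subsection*{Skewed Subcubes}

Gopalan, Levin and Wieder \cite{GLW20} study the problem of listing the subcubes of codimension $k$ whose probability under a distribution $\psi$ is far from uniform. It arises in auditing for fairness and in anomaly detection. They prove that the list is short when $\psi$ is well spread, but their algorithm still takes time about $n^{0.8k}$. They attribute this gap to sparse noisy parity, whose hardness they record as a conjecture. They also ask whether the gap closes when the algorithm may query the values of $\psi$. Our results address both points.

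\subsection*{Lower Bounds in Learning}

Learning juntas, decision trees and DNF formulas under the uniform distribution reduces to finding sparse noisy parities \cite{FGKP09}. In the other direction, the conjecture is the assumption behind lower bounds for agnostically learning halfspaces \cite{KK14} and for learning higher-order Markov random fields \cite{KM17}. Such bounds concern the exponent of a polynomial or quasi-polynomial running time. To support them, a reduction must preserve that exponent and produce exactly the uniform distribution on examples.

\section{Our Results}

We begin with the two problems.

\begin{problem}
{\bf Sparse noisy parity, $\SNP(n,k,\eta)$.}
Given independent samples $(x,y)$ as above, output $S$. The algorithm must succeed with probability $2/3$ for every $S$ of size $k$.
\end{problem}

\begin{problem}\label{prob:xor}
{\bf Noisy $d$-XOR.}
We are given $N$ independent equations $(a_j,y_j)$, where $a_j\in\F_2^\ell$ is a uniformly random vector of weight $d$. In the \emph{signal} case, $y_j$ is $(-1)^{\langle a_j,w\rangle}$ flipped with probability $\theta$, for one uniformly random secret $w\in\F_2^\ell$. In the \emph{null} case, $y_j$ is a uniformly random sign. Decide which case holds, with error at most $1/100$ in each.
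\end{problem}

For fixed $d\ge3$, spectral algorithms solve Problem~\ref{prob:xor} in time $\ell^{O(r)}$ from $r(\ell/r)^{d/2}$ equations, up to logarithmic factors \cite{RRS17,WEM19,GKM22}. Sum-of-squares lower bounds match this tradeoff, again up to logarithmic factors \cite{KMOW17}. See \cite{Mao26,Ban26} for recent work on it.

Our reduction raises the noise rate. For $\theta\in(0,1/2)$, define $\nu$ and $\eta_k(\theta)$ by
\begin{equation}\label{eq:noise}
\nu=\min(2\theta^{1/3},\,0.45),\qquad 1-2\eta_k(\theta)=\big((1-2\theta)(1-2\nu)\big)^k .
\end{equation}
Thus $\eta_k(\theta)\le 3k\theta^{1/3}$, and $1-2\eta_k(\theta)=2^{-\Theta(k)}$ for fixed $\theta$.

\begin{theorem}\label{thm:xor}
There is an absolute constant $C\ge4$ such that the following holds. Let $d\ge3$, let $k\ge2$ be even, let $\ell\ge dk^2$ and $\theta\in(0,1/2)$, and let
\[ n\ \ge\ \frac{k}{(1-2\theta)^2}\left(\frac{C\ell}{dk}\right)^{d/2}. \]
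An algorithm for $\SNP(n,k,\eta_k(\theta))$ with running time $T$ can be used to solve noisy $d$-XOR with $\ell$ variables, $n$ equations and noise rate $\theta$ in time $\poly(2^k,T)$.
\end{theorem}

Here and below, the degree of $\poly$ is an absolute constant. As an example, suppose that sparse noisy parity can be solved in time $f(k,\eta)\poly(n)$. Then for every $\epsilon>0$, noisy $3$-XOR with $\epsilon\ell^{3/2}$ equations can be solved in polynomial time, with an exponent that does not depend on $\epsilon$.

To state a lower bound, we assume that the known tradeoff has the right exponent.

\begin{hypothesis}
There are $d\ge3$ and $\alpha>0$ such that, for every large enough constant $r$, no algorithm solves noisy $d$-XOR with $\lceil r(\ell/r)^{d/2}\rceil$ equations in time $O(\ell^{\alpha r})$ for all large $\ell$. In version \textup{(a)}, the noise rate is some fixed $\theta\in(0,1/2)$. In version \textup{(b)}, it is the constant $\theta=r^{-4}$.
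\end{hypothesis}

\begin{theorem}\label{thm:main}
Under version \textup{(a)} of the XOR Hypothesis, there is $c>0$ such that for every large $k$, $\SNP(n,k,\eta_k(\theta))$ cannot be solved in time $O(n^{ck})$. Under version \textup{(b)}, there is $c>0$ such that for \emph{every} $\eta\in(0,1/2)$ and every $k\ge k_0(\eta)$, $\SNP(n,k,\eta)$ cannot be solved in time $O(n^{ck})$.
\end{theorem}

Either version rules out running time $f(k,\eta)\,n^{o(k)}$, and so gives the conjecture. By the reduction in \cite{GLW20}, either version also shows that their algorithm for skewed subcubes is optimal up to the constant in the exponent.

The XOR Hypothesis is fine-grained. It is not known to follow from the more common assumption that $\ell^{d/2-\epsilon}$ equations defeat polynomial time. Theorem~\ref{thm:xor} allows $k$ and $d$ to grow, so one may instead assume optimality of the tradeoff at a growing $r$, and obtain a lower bound at a growing $k$.

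We also give a reduction from LPN, which is Problem~\ref{prob:xor} with $a_j$ uniform in $\F_2^\ell$.

\begin{theorem}\label{thm:lpn}
Let $k\ge2$, $\theta\in(0,1/2)$ and $n\ge k\lceil(1-2\theta)^{-2}\max(4k,2^{(\ell+1)/k})\rceil$. An algorithm for $\SNP(n,k,\eta_k(\theta))$ with running time $T$ can be used to solve LPN with dimension $\ell$, noise rate $\theta$ and $O(n)$ equations in time $\poly(2^k,T)$.
\end{theorem}

Fix $\theta$, and take $k=\lceil2\sqrt\ell\rceil$ and $n=2^k$. Then $k=\log n$ and $1-2\eta=n^{-O(1)}$. If LPN needs time $2^{\omega(\sqrt\ell)}$, these parities cannot be found in polynomial time. If it needs time $2^{\Omega(\ell/\log\ell)}$, matching \cite{BKW03}, they need time $n^{\Omega(k/\log\log n)}$. We do not obtain fixed $k$ or constant $\eta$ from LPN.

Finally, we turn to the question left open in \cite{GLW20}. Let $\inorm\psi$ be $2^n$ times the largest probability of a point under $\psi$.

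\begin{problem}\label{prob:query}
{\bf Large low-degree coefficients from queries.}
Given samples from $\psi$ and query access to its values, list all $U$ with $|U|\le k$ and $|\widehat\psi(U)|\ge\rho$.
\end{problem}

The Goldreich--Levin algorithm \cite{GL89} solves this in time $\poly(n,1/\rho,\inorm\psi)$, whereas the list has length only $O(\ln^k(e\inorm\psi)/\rho^2)$ \cite{GLW20}. The question is whether time $\poly(n,1/\rho,\ln^k\inorm\psi)$ is possible.

\begin{theorem}\label{thm:query}
Problem~\ref{prob:query} cannot be solved in time $\poly(n,1/\rho,\ln^k(e\inorm\psi))$ if either version of the XOR Hypothesis holds, or if LPN with some constant noise rate needs time $2^{\ell^{0.51}}$. Under version \textup{(b)}, for large fixed $k$, it needs time $n^{\Omega(k)}$ even when $\rho=1/4$ and $\inorm\psi\le n^k$. The same $n^{\Omega(k)}$ bound holds for listing the $(1/4,1/2)$-minimal skewed subcubes of codimension at most $k$.
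\end{theorem}

\subsection{Related Work}

Sparse noisy parity is known to be hard for statistical query algorithms \cite{BFJKMR94}, and sparse parities are hard to learn with little memory \cite{KRT17}. Gupte, Vafa and Vaikuntanathan \cite{GVV22} prove hardness of learning with errors (LWE) with sparse secrets, using Gaussian noise over a large modulus. Bangachev, Bresler, Tiegel and Vaikuntanathan \cite{BBTV25} reduce LPN and LWE to their versions with sparse \emph{equations}. Vardi \cite{Var26} bases the distribution-free hardness of learning juntas on LWE, for junta sizes that grow faster than $\log\log n$. We know of no earlier reduction from noisy XOR or LPN that gives an exponent growing with $k$ for sparse noisy parity at fixed $k$ and a fixed noise rate.

Several of our ingredients are due to others.
\begin{itemize}
\item Short linear dependencies in random XOR instances were studied by Feige, Kim and Ofek \cite{FKO06}. Applebaum, Barak and Wigderson \cite{ABW10} planted such a dependency to serve as a secret key. Sparse dependencies in dense LPN instances play a similar role in \cite{YZ16,CG24}.
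\item Isolating one Fourier coefficient by a random projection is due to Feldman, Gopalan, Khot and Ponnuswami \cite{FGKP09}. Their analysis is statistical and needs a bounded density. It does not apply to our distributions, whose density can be exponentially large.
\item Reverse hypercontractivity is due to Borell \cite{Bor82}; see \cite{MOS13} for general product spaces. We prove the variant that we need.
\item A win-win argument that replaces statistical by computational closeness appears in recent work on worst-case hardness of LPN \cite{AGNTV26}.
\end{itemize}
The new step shows that if the parity algorithm fails after a random projection, then its failure yields a test that decides the original instance with high probability.

\medskip
\textbf{Outline of the paper.} Section~\ref{sec:defs} sets up notation. Section~\ref{sec:fourier} contains two Fourier-analytic lemmas. Section~\ref{sec:general} uses them in a reduction for general noisy linear systems, and Section~\ref{sec:apps} deduces Theorems~\ref{thm:xor}, \ref{thm:main} and~\ref{thm:lpn}. Section~\ref{sec:query} treats the query model. One proof is deferred to Appendix~\ref{sec:missing}.

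\section{Definitions}\label{sec:defs}

\paragraph{Distributions.}
We identify a distribution on $\pmo^n$ with its density $\psi$ relative to the uniform distribution $\mu$. Then $\widehat\psi(U)=\E_{x\sim\psi}[\chi_U(x)]$. Norms are taken under $\mu$, and points are multiplied coordinatewise. A \emph{noise vector of rate $\theta$} has independent coordinates, each equal to $-1$ with probability $\theta$. When $\rho$ is understood, we write $\pi_S=1+\rho\chi_S$ for $S\ne\emptyset$.

\paragraph{Algorithms.}
Algorithms are randomized and may flip coins of any specified bias. We assume $T\ge n$, the time needed to read a sample, and we stop every run after $T$ steps. An algorithm for $\SNP(n,k,\eta)$ also handles the following cases:
\begin{itemize}
\item fewer variables, by appending uniform coordinates;
\item a smaller known noise rate, by flipping labels;
\item sparsity $k-1$ on $n-1$ variables, by appending a uniform coordinate and multiplying the label by it.
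\end{itemize}

\paragraph{Subcubes.}
We follow \cite{GLW20}. The \emph{skew} of a subcube $Q$ of codimension $j$ is $2^j\Pr_{x\sim\psi}[x\in Q]-1$. For $\gamma>0$, the subcube $Q$ is \emph{$(\gamma,\epsilon)$-minimal skewed} if its skew is at least $\gamma$ and every subcube strictly containing it has skew at most $(1-\epsilon)\gamma$.

\subsection{Noisy linear systems}

Let $\K$ be a distribution on $\F_2^\ell$. The \emph{noisy $\K$-system problem} is Problem~\ref{prob:xor} with each $a_j$ drawn from $\K$. We fix $\theta$, take $\nu$ from \eqref{eq:noise}, and write
\[ \delta=1-2\theta,\qquad \rho=1-2\eta_k(\theta). \]
For $A=(a_1,\dots,a_n)$, let $c_A(w)\in\pmo^n$ have coordinates $(-1)^{\langle a_j,w\rangle}$. Let $\psi_A$ be the distribution of $c_A(w)\cdot X\cdot Y$, where $w$ is uniform and $X,Y$ are independent noise vectors of rates $\theta$ and $\nu$. Anyone who knows $A$ can sample from $\psi_A$.

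A set $S\subseteq[n]$ is a \emph{dependency} of $A$ if $\sum_{j\in S}a_j=0$. In this case $\chi_S(c_A(w))=1$ for all $w$, which gives the following.

\begin{fact}\label{fact:dep}
If $S$ is a dependency of $A$ of size $k$, then $\widehat{\psi_A}(S)=\rho$.
\end{fact}

\subsection{Planted dependencies}

Let $n=kb$, and split $[n]$ into $k$ blocks of size $b$. A \emph{transversal} is a set $S$ with one element in each block. We write $A_S$ for the corresponding $k$-tuple of vectors, ordered by block.

\begin{fact}\label{fact:solver}
An algorithm for $\SNP(n,k,\eta_k(\theta))$ gives an algorithm $\A$ with the following property. For every transversal $S$, given samples from $\pi_S$, it outputs $S$ with probability at least $2/3$.
\end{fact}
\begin{proof}
For each sample, draw a uniform sign $y$ and multiply the first block by $y$. The resulting pair $(x,y)$ has density $1+\rho y\chi_S(x)$, so it is a noisy parity sample.
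\end{proof}

\begin{definition}\label{def:hidden}
A \emph{planting} for $\K$ is a distribution $\PP$ on $k$-tuples that sum to zero, with a density $L$ relative to $\K^k$. We set $L=0$ outside the support of $\PP$. The planting is \emph{$(b,\delta)$-hidden} if
\[ \E_{A,S,S'}\Big[\delta^{-2|S\cap S'|}\,L(A_S)\,L(A_{S'})\Big]\le2, \]
where $A\sim\K^n$ and $S,S'$ are independent uniform transversals.
\end{definition}

In the \emph{planting experiment}, we draw $A\sim\K^n$ and a uniform transversal $S$, and then replace $A_S$ by a draw from $\PP$. For every function $\phi$,
\begin{equation}\label{eq:change}
\E_{\mathrm{plant}}[\phi(A,S)]=\E_{A\sim\K^n}\Big[b^{-k}\sum_S L(A_S)\,\phi(A,S)\Big],
\end{equation}
where the sum is over transversals.

\section{Fourier Analysis}\label{sec:fourier}

By Fact~\ref{fact:dep}, $\psi_A$ and $\pi_S$ have the same coefficient at $S$. We would like to run $\A$ on $\psi_A$ and so find a dependency. But $\psi_A$ is far from $\pi_S$, and $\A$ comes with no guarantee on such inputs. The lemmas in this section let us use a failure of $\A$ as well.

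\subsubsection*{A failed search gives a one-sided test}

Let $H$ be the subgroup of $\pmo^n$ generated by $t\ge1$ independent uniform points. Let $\psi^H$ be the distribution of $xh$, where $x\sim\psi$ and $h$ is uniform in $H$. Say that $U\subseteq[n]$ \emph{survives} if $\chi_U=1$ on $H$.

A nonempty set $S$ survives with probability $2^{-t}$. Conditioned on this event, the generators are independent and uniform in $\{x:\chi_S(x)=1\}$. So every $U\notin\{\emptyset,S\}$ still survives with probability $2^{-t}$.

Suppose that $\A$ runs in time $T$ on $m\le T$ samples. Define
\[ \beta(\psi,S)=\Pr\big[\A\text{ outputs $S$ on $m$ samples from }\psi^H\ \big|\ S\text{ survives}\big]. \]
The same $H$ is used for all $m$ samples.

\begin{lemma}\label{lem:test}
Suppose that $\widehat\psi(S)=\rho$, and that $\A$ outputs $S$ with probability at least $2/3$ on $m$ samples from $\pi_S$. Given $S$ and sample access to $\psi$, we can run a randomized test $D:\pmo^n\to\{0,1\}$ in time $\poly(T,t)$ such that:
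\begin{enumerate}
\item $\Pr_{x\sim\mu}[D(x)=1]\le145\,m^2\,2^{-t}$;
\item if $\beta(\psi,S)\le1/3$, then $\Pr_{x\sim\psi}[D(x)=1]\ge1/(12m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $H$ is conditioned on the survival of $S$. Let $F_H(x)$ be the probability that $\A$ outputs $S$ in the following experiment. Choose $i\in[m]$ uniformly. Draw the first $i-1$ samples from $\psi^H$. Let the $i$th sample be $xh$, with $h$ uniform in $H$. Draw the remaining samples from $\pi_S$. Put
\[ F=\E_H[F_H],\qquad G=\widehat F(\emptyset)+\widehat F(S)\chi_S-F. \]
The sum of the first two terms of $G(x)$ is the average of $F$ over $\{x':\chi_S(x')=\chi_S(x)\}$. So $G(x)$ is the difference of two probabilities, and $|G|\le1$. We can estimate both probabilities by running $\A$.

We first bound the norm of $G$. The function $F_H$ is invariant under $H$, so $\widehat{F_H}(U)=0$ unless $U$ survives. For $U\notin\{\emptyset,S\}$, Cauchy--Schwarz gives
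\[ \widehat F(U)^2\le\Pr[U\text{ survives}]\cdot\E_H\big[\widehat{F_H}(U)^2\big]=2^{-t}\,\E_H\big[\widehat{F_H}(U)^2\big]. \]
Summing over $U$ and using Parseval's identity, we get $\|G\|_2^2\le2^{-t}$.

Next we compute the mean of $G$ under $\psi$. Let $P_i$ be the probability that $\A$ outputs $S$ when its first $i$ samples come from $\psi^H$ and the rest from $\pi_S$. Then $P_0\ge2/3$ and $P_m=\beta(\psi,S)$. Since $\pi_S^H=\pi_S$, we have $\E_\psi[F]=\E_i[P_i]$ and $\E_{\pi_S}[F]=\E_i[P_{i-1}]$. Since $\widehat\psi(S)=\rho$,
\[ \E_\psi[G]=\widehat F(\emptyset)+\rho\widehat F(S)-\E_\psi[F]=\E_{\pi_S}[F]-\E_\psi[F]=\frac{P_0-P_m}{m}. \]

Let $\tau=1/(3m)$. The test estimates $G(x)$ to within $\tau/8$, with failure probability at most $2^{-t}$. This takes $O(tm^2)$ runs of $\A$. It accepts if the estimate is at least $3\tau/8$.

Under $\mu$, it accepts with probability at most
\[ \Pr_\mu[G\ge\tau/4]+2^{-t}\le16\cdot2^{-t}/\tau^2+2^{-t}\le145m^22^{-t}. \]
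If $\beta(\psi,S)\le1/3$, then $\E_\psi[G]\ge\tau$. As $G\le1$, this implies $\Pr_\psi[G\ge\tau/2]\ge\tau/2$. The test then accepts under $\psi$ with probability at least $\tau/4$.
\end{proof}

The second bound does not depend on $t$. So we can make false acceptances much rarer than true ones.

\subsubsection*{Adding noise reaches rare events}

The test may accept only a $1/(12m)$ fraction of $\psi_A$, while we hold just one noisy codeword. We will add fresh noise to this codeword many times. The next lemma shows that from most starting points, this reaches the accepting set with polynomially large probability.

\begin{lemma}\label{lem:rev}
Let $X,Y$ be independent noise vectors of rates $\theta$ and $\nu$, with $\nu$ as in \eqref{eq:noise}. For a nonzero function $f:\pmo^n\to[0,\infty)$, let $g(x)=\E_Y[f(xY)]$. Then
\[ \E_X[\ln g(X)]\ \ge\ 2\ln\E_{X,Y}\big[\sqrt{f(XY)}\big]. \]
In particular, if $f\le1$ and $\E[f(XY)]\ge\epsilon$ with $0<\epsilon<1$, then $\Pr_X[g(X)\ge\epsilon^{20}]\ge0.9$.
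\end{lemma}

The proof is in Appendix~\ref{sec:missing}. The exponent $20$ does not depend on $\theta$, which is what lets us handle small noise rates without losing in the running time.

\section{A Reduction for General Linear Systems}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $\PP$ be a $(b,\delta)$-hidden planting for $\K$, and let $n=kb$. Assume that $\K$ and $\PP$ can be sampled, and $L$ evaluated, in time $\poly(k,\ell)$. Suppose that $\SNP(n,k,\eta_k(\theta))$ can be solved in time $T$. Then the noisy $\K$-system problem with $10^4n$ equations and noise rate $\theta$ can be solved with error at most $1/200$ in time $\poly(2^k,T,\ell)$.
\end{theorem}

Let $\A$ be the algorithm of Fact~\ref{fact:solver}, using $m\le T$ samples. Set
\[ \epsilon=\frac{2^{-k}}{12m},\qquad R=\lceil5\epsilon^{-20}\rceil,\qquad t=\lceil\log_2(14500\,Rm^2)\rceil. \]
Both $R$ and $2^t$ are $\poly(2^k,T)$. For a transversal $S$ that is a dependency of $A$, call the pair $(A,S)$ \emph{good} if $\beta(\psi_A,S)>1/3$, and \emph{bad} otherwise. Let $p$ be the probability that the planting experiment produces a good pair.

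We compute two scores from a group $(A,y)$ of $n$ equations.
\begin{enumerate}
\item The first score searches for dependencies of $A$ and checks the labels on them. It is useful when $p$ is large.
\item The second score plants a dependency, so that we know $S$ and can run the test of Lemma~\ref{lem:test}. It is useful when $p$ is small.
\end{enumerate}
We add the two scores, so we never need to know $p$. All bounds for the signal case hold for every fixed secret $w$.

\subsection{Searching for dependencies}

\begin{algorithm}[ht]
\caption{\textsc{SearchScore}$(A,y)$}
\begin{algorithmic}[1]
\State $\mathcal S\leftarrow\emptyset$
\For{$10\cdot2^t$ rounds}
\State Draw $H$, without conditioning, and run $\A$ on $m$ samples from $\psi_A^H$.
\State If the output is a transversal, add it to the set $\mathcal S$.
\EndFor
\State \Return $\sigma_1=(\delta b)^{-k}\sum_{S\in\mathcal S}L(A_S)\chi_S(y)$.
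\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
We have $\E[\sigma_1]=0$ in the null case and $\E[\sigma_1]\ge0.96p$ in the signal case. In both cases $\E[\sigma_1^2]\le2$.
\end{lemma}

\begin{proof}
The set $\mathcal S$ does not depend on $y$. Only dependencies contribute to $\sigma_1$, because $L$ vanishes elsewhere. Fix $A$, and let $S,S'$ be transversals that are dependencies. In the signal case,
\[ \E[\chi_S(y)]=\delta^k,\qquad \E[\chi_S(y)\chi_{S'}(y)]=\delta^{2k-2|S\cap S'|}. \]
In the null case, the first expectation is $0$. The second is $1$ if $S=S'$ and $0$ otherwise, so it is at most its value in the signal case. This gives the null mean. It also shows that in both cases
\[ \E[\sigma_1^2]\le\E_A\Big[b^{-2k}\sum_{S,S'}\delta^{-2|S\cap S'|}L(A_S)L(A_{S'})\Big]\le2, \]
where we extended the sum to all pairs of transversals and used Definition~\ref{def:hidden}.

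If $(A,S)$ is good, each round outputs $S$ with probability at least $2^{-t}/3$. So $\Pr[S\in\mathcal S\mid A]\ge1-e^{-10/3}\ge0.96$. By \eqref{eq:change}, the mean in the signal case is
\[ \E_A\Big[b^{-k}\sum_SL(A_S)\Pr[S\in\mathcal S\mid A]\Big]=\E_{\mathrm{plant}}\big[\Pr[S\in\mathcal S\mid A]\big]\ge0.96p.\qedhere \]
\end{proof}

\subsection{Testing with a planted dependency}

\begin{algorithm}[ht]
\caption{\textsc{TestScore}$(A,y)$}
\begin{algorithmic}[1]
\State Draw a uniform transversal $S$. Obtain $A'$ by replacing $A_S$ with a draw from $\PP$.
\State Let $D$ be the test of Lemma~\ref{lem:test} for $\psi_{A'}$ and $S$.
\For{$R$ rounds}
\State Draw a uniform $w'\in\F_2^\ell$ and a noise vector $Y$ of rate $\nu$. Set $x=y\cdot c_A(w')\cdot Y$.
\State Replace the coordinates of $x$ in $S$ by uniform signs.
\State If $D(x)=1$, \Return $\sigma_2=1$.
\EndFor
\State \Return $\sigma_2=0$.
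\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:score2}
We have $\E[\sigma_2]\le0.01$ in the null case and $\E[\sigma_2]\ge0.89(1-p)$ in the signal case.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:test} applies by Facts~\ref{fact:dep} and~\ref{fact:solver}. In the null case, $x$ is uniform in each round. A union bound gives $\E[\sigma_2]\le145Rm^22^{-t}\le0.01$.

In the signal case, $y=c_A(w)\cdot X$ for a noise vector $X$ of rate $\theta$. The pair $(A',S)$ is distributed as in the planting experiment and is independent of $X$. It is bad with probability $1-p$. Fix a bad pair.

For $e\in\pmo^n$, let $f(e)$ be the probability that $D$ accepts $c_{A'}(w')\cdot e$ after its coordinates in $S$ are replaced by uniform signs. Here $w'$ is uniform. The replacement leaves the point unchanged with probability $2^{-k}$. Hence Lemma~\ref{lem:test} gives
\[ \E[f(XY)]\ \ge\ 2^{-k}\Pr_{x\sim\psi_{A'}}[D(x)=1]\ \ge\ \epsilon. \]
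The systems $A$ and $A'$ agree outside $S$, and $w+w'$ is uniform. So, given $X$, the rounds are independent and each accepts with probability $g(X)=\E_Y[f(XY)]$. By Lemma~\ref{lem:rev}, $g(X)\ge\epsilon^{20}$ with probability at least $0.9$. When this happens, some round accepts with probability at least $1-e^{-5}$. Finally, $0.9(1-e^{-5})\ge0.89$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Split the equations into $10^4$ groups of size $n$, and compute $\sigma=\sigma_1+\sigma_2$ for each group. Given the secret, these scores are independent. By Lemmas~\ref{lem:search} and~\ref{lem:score2}, the mean of $\sigma$ is at most $0.01$ in the null case. In the signal case it is at least $0.96p+0.89(1-p)\ge0.89$. In both cases $\E[\sigma^2]\le2(2+1)=6$.

Answer ``signal'' if the average score exceeds $0.45$. By Chebyshev's inequality, the error is at most $6/(10^4\cdot0.44^2)<1/200$. The running time is $\poly(2^t,R,T,\ell)=\poly(2^k,T,\ell)$.
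\end{proof}

\section{Reductions from Noisy XOR and LPN}\label{sec:apps}

It remains to construct hidden plantings.

\subsection{Noisy XOR}

Fix $d$ disjoint sets of $s=\lfloor\ell/d\rfloor$ variables, which we call \emph{parts}. Let $\K$ choose one uniform variable from each part. For even $k$, define $\PP$ by treating the parts independently. In each part, choose a uniform perfect matching of the $k$ equations, and give each matched pair a common uniform variable. The resulting $k$ vectors sum to zero.

The density of $\PP$ is a product over the parts:
\begin{equation}\label{eq:L}
L=\prod_{\text{parts}}s^{k/2}\,\Pr_{M}\big[\text{each pair of $M$ uses the same variable in this part}\big],
\end{equation}
where $M$ is a uniform perfect matching of $[k]$. It can be evaluated efficiently. The number of consistent matchings is $\prod_v(m_v-1)!!$ if every variable $v$ of the part occurs an even number $m_v$ of times, and it is zero otherwise.

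\begin{lemma}\label{lem:moment}
If $s\ge k^2$ and $b\ge10\,\delta^{-2}(81s/k)^{d/2}$, then $\PP$ is $(b,\delta)$-hidden.
\end{lemma}

\begin{proof}
Fix transversals $S,S'$, and let $J$ be the set of blocks in which they agree. Put $j=|J|$. Expand $L(A_S)L(A_{S'})$ using \eqref{eq:L}, and consider one part, with matchings $M$ on $S$ and $M'$ on $S'$.

The two matchings impose $k$ equalities between independent uniform variables. These form a multigraph of maximum degree $2$. If it has $\mathrm{cyc}$ cycles, counting a double edge as a cycle, then all the equalities hold with probability $s^{\mathrm{cyc}-k}$. Hence
\[ \E_A[L(A_S)L(A_{S'})]=\Phi_j^{\,d},\qquad\text{where }\Phi_j=\E_{M,M'}[s^{\mathrm{cyc}}]. \]
Every cycle lies within the blocks of $J$, so $\Phi_0=1$.

Now let $j\ge1$. The blocks lying on cycles form a set $W\subseteq J$ that is closed under both matchings. A fixed set $W$ of size $2i$ is closed under $M$ with probability
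\[ \prod_{h=0}^{i-1}\frac{2i-1-2h}{k-1-2h}\le\Big(\frac{2i}{k}\Big)^i. \]
Given that $W$ is closed under both matchings, their restrictions to $W$ are independent and uniform. Reveal $M'$ on $W$ one edge at a time. When $2h+2$ points remain unmatched, the next point has $2h+1$ possible partners, and exactly one of them closes a cycle. So the mean of $s$ raised to the number of cycles in $W$ is
\[ \prod_{h=0}^{i-1}\frac{s+2h}{2h+1}\le\frac{(2s)^i}{i!}. \]
Sum over $W$, and use $\binom j{2i}\le(ej/2i)^{2i}$. With $z=2e^2sj^2/k^2$, we obtain
\[ \Phi_j\le\sum_{0\le i\le j/2}\frac{z^i}{i!}\le\Big(\frac{z}{j/2}\Big)^{j/2}\sum_{i\ge0}\frac{(j/2)^i}{i!}\le\Big(\frac{81sj}{k^2}\Big)^{j/2}. \]
The middle step uses $z\ge j/2$, which holds because $s\ge k^2$.

Two uniform transversals agree in exactly $j$ blocks with probability at most $\binom kjb^{-j}\le(ek/jb)^j$. Therefore the expectation in Definition~\ref{def:hidden} is at most
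\[ 1+\sum_{j=1}^k\left[\frac{e}{\delta^2b}\Big(\frac{81s}{k}\Big)^{d/2}\Big(\frac jk\Big)^{d/2-1}\right]^j\le1+\sum_{j\ge1}(e/10)^j\le2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Since $\ell\ge dk^2$, we have $s\ge k^2$. Let $b=\lceil10\delta^{-2}(81s/k)^{d/2}\rceil$ and $n_0=kb$. If $C$ is large enough, then $n\ge2\cdot10^4(2e)^dn_0$ and $n\ge\ell$.

A uniform vector of weight $d$ has one variable in each part with probability $s^d/\binom\ell d\ge(2e)^{-d}$. Conditioned on this event, it is distributed as $\K$. By Chebyshev's inequality, at least $10^4n_0$ of the $n$ equations have this form, except with probability $1/200$. The given algorithm also solves $\SNP(n_0,k,\eta_k(\theta))$. Now apply Theorem~\ref{thm:general} with the planting of Lemma~\ref{lem:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the problem with sparsity $k$ can be solved in time $O(n^\tau)$, where $\tau\ge1$. Let $k'\in\{k-1,k\}$ be even. In version (a), let $\delta_0=1-2\theta$. In version (b), let $\delta_0=1/2$, which is at most $1-2\theta$ for large $r$. Set
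\[ r=\lfloor\delta_0^4k'/C^3\rfloor,\qquad n=\lceil r(\ell/r)^{d/2}\rceil. \]
Since $d/2-1\ge\max(1/2,d/6)$, we have $(k'/r)^{d/2-1}\ge\delta_0^{-2}C^{d/2}$. So for large $\ell$, these parameters satisfy the conditions of Theorem~\ref{thm:xor} with sparsity $k'$.

The given algorithm handles noise rate $\eta_{k'}(\theta)$. In version (a), this is because $\eta_{k'}(\theta)\le\eta_k(\theta)$. In version (b), it is because $\eta_{k'}(\theta)\le3kr^{-4/3}\le\eta$ for $k\ge k_0(\eta)$.

Theorem~\ref{thm:xor} now solves noisy $d$-XOR with $n$ equations in time $O(\ell^{C'd\tau})$, for an absolute constant $C'$. The hypothesis forces $C'd\tau>\alpha r$. Hence $\tau>ck$ for a constant $c>0$ that depends only on $\alpha$, $d$ and $\delta_0$.
\end{proof}

\subsection{LPN}

\begin{proof}[Proof of Theorem~\ref{thm:lpn}]
Let $\K$ be uniform on $\F_2^\ell$, and let $\PP$ be uniform on the $k$-tuples that sum to zero. Then $L$ equals $2^\ell$ on these tuples. If $S\ne S'$, the sums over $S$ and $S'$ are independent and uniform, so $\E[L(A_S)L(A_{S'})]=1$. If $S=S'$, this expectation is $2^\ell$.

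Take $b=\lceil\delta^{-2}\max(4k,2^{(\ell+1)/k})\rceil$. The expectation in Definition~\ref{def:hidden} is at most
\[ \Big(1+\frac1{\delta^2b}\Big)^k+\frac{2^\ell}{(\delta^2b)^k}\le e^{1/4}+\frac12\le2. \]
Apply Theorem~\ref{thm:general}, noting that $kb\le n$ and $\ell\le k\log n$.
\end{proof}

\section{The Membership Query Model}\label{sec:query}

It is observed in \cite{GLW20} that queries give no advantage when $\psi$ is uniform over an explicit small sample. Such a distribution has $\ln\inorm\psi\approx n$, so it is consistent with a running time polynomial in $\ln^k\inorm\psi$. We use instead a sample of exponential size that is never written down. It is large enough to make $\inorm\psi$ small, and sparse enough that queries miss it.

\begin{lemma}\label{lem:query}
Let $n$ be large, let $\rho=1-2\eta$, and let $\max(n,2^k/\rho)\le T\le2^{n/10}$. Consider distributions $\psi$ on $\pmo^{n+1}$ with $\inorm\psi\le200(n+1)T$. Suppose that an algorithm with sample and query access runs in time $T$ and, for every such $\psi$, performs one of the following tasks with probability $2/3$:
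\begin{enumerate}
\item list all $U$ with $|U|\le k+1$ and $|\widehat\psi(U)|\ge\rho/2$;
\item list all $(\rho/2,1/2)$-minimal skewed subcubes of codimension at most $k+1$.
\end{enumerate}
Then $\SNP(n,k,\eta)$ can be solved in time $\poly(T)$.
\end{lemma}

\begin{proof}
Appending the label to a noisy parity sample gives a sample from $\pi=1+\rho\chi_U$, where $U=S\cup\{n+1\}$. Let $u$ be the power of two in $[100T,200T)$, and let $M=2^{n+1}/u$. For the analysis, draw $M$ independent points from $\pi$, and let $\psi$ be their empirical distribution. Then $\psi(x)$ is $u$ times the multiplicity of $x$. Note that $T^2/M=o(1)$.

We first check that $\psi$ is a valid input. Some point has multiplicity at least $n+1$ with probability at most $2^{n+1}(2/u)^{n+1}=o(1)$. Otherwise $\inorm\psi\le200(n+1)T$.

Next, fix a subcube $Q$ that fixes exactly the coordinates in $U$ and on which $\chi_U=1$. Under $\pi$, it has skew $\rho$, and each subcube strictly containing it has skew $0$. The empirical values of these $2^{k+1}$ skews, and of the coefficient at $U$, each have variance at most $2^{k+2}/M$. By Chebyshev's inequality, all of them are within $\rho/4$ of their means, except with probability $O(T^2/M)$. In that case $U$ belongs to the first list and $Q$ belongs to the second.

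To simulate access to $\psi$, draw $T$ samples from $\pi$ in advance. Use them to answer sample requests. Answer a query at $x$ with $u$ times the multiplicity of $x$ among these $T$ samples.

In a real execution, $T$ samples from $\psi$ use distinct draws, except with probability $T^2/M$. On this event they are independent samples from $\pi$, and they are independent of the other $M-T$ draws. The simulated execution then agrees with the real one, unless it queries one of those other draws. Its queries are independent of those draws, so this has probability at most
\[ T\cdot M\cdot\frac{2}{2^{n+1}}=\frac{2T}{u}\le0.02. \]

The simulation therefore lists $U$ or $Q$ with probability at least $0.6$. Repeat it a constant number of times. For each listed set, or set of fixed coordinates, estimate its coefficient from $O(\log T/\rho^2)$ fresh samples. This identifies $U$, the only nonempty set with a nonzero coefficient under $\pi$.
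\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Assume version (b), and take $\eta=1/4$. Apply Lemma~\ref{lem:query} with sparsity $k-1$ and $T=n^{c'k}$, for a small constant $c'>0$. For large $k$ and $n$ we have $200(n+1)T\le n^k$. An algorithm for either task with running time $T$ would then contradict Theorem~\ref{thm:main}.

Under version (a), the same argument applies with $\eta=\eta_{k-1}(\theta)$, which is a constant. On the inputs used in both arguments, $\ln^k(e\inorm\psi)$ is polylogarithmic in $n$. So a running time of $\poly(n,1/\rho,\ln^k(e\inorm\psi))$ is $O(n^{c''})$ with $c''$ independent of $k$. This is less than $T$ when $k$ is large.

For LPN, take $k=\lceil2\sqrt\ell\rceil$, $n=2^k$, $\eta=\eta_k(\theta)$ and $T=n^{(\log\log n)^2}$. Then $1/\rho=\poly(n)$. When $\inorm\psi\le200(n+1)T$, the assumed running time is $n^{O(\log\log n)}\le T$. Lemma~\ref{lem:query} and Theorem~\ref{thm:lpn} then solve LPN in time $2^{O(\sqrt\ell\log^2\ell)}$, a contradiction.
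\end{proof}

We close with the question that our reductions leave open.

\begin{problem}
Can the $n^{\Omega(k)}$ lower bound for fixed $k$ and a fixed noise rate be derived from the hardness of LPN alone?
\end{problem}

\appendix
\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
Both choices of $\nu$ in \eqref{eq:noise} satisfy
\begin{equation}\label{eq:nu}
8\theta(1-2\nu)^2\le\nu^3 .
\end{equation}
The product $Z=XY$ is a noise vector of rate $\zeta=\theta(1-\nu)+\nu(1-\theta)$, and $\nu\le\zeta\le1/2$. We use induction on $n$.

\emph{One coordinate.} Write $a=f(1)$, $b=f(-1)$ and $\Delta=(\sqrt a-\sqrt b)^2$. By homogeneity, we may assume $\E[f(Z)]=1$. Then $1\le\max(a,b)\le1/\nu$. It follows that $g\ge\nu$ and $(a-b)^2\le4\Delta/\nu$.

For $v>0$ we have $\ln v\ge1-1/v=(v-1)-(v-1)^2/v$. Since $\E[g(X)]=1$, this gives
\[ \E[\ln g(X)]\ \ge\ -\frac{\Var g(X)}{\nu}\ =\ -\frac{\theta(1-\theta)(1-2\nu)^2(a-b)^2}{\nu}\ \ge\ -\frac{4\theta(1-2\nu)^2}{\nu^2}\,\Delta. \]
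On the other hand,
\[ 2\ln\E\big[\sqrt{f(Z)}\big]=\ln\big(1-\Var\sqrt{f(Z)}\big)\le-\zeta(1-\zeta)\Delta\le-\frac\nu2\,\Delta. \]
The claim for $n=1$ now follows from \eqref{eq:nu}.

\emph{Inductive step.} Write $X=(X_1,X')$ and $Z=(Z_1,Z')$. For a nonnegative function $h$ on $\pmo^{n-1}$, put $\Gamma(h)=(\E\sqrt{h(Z')})^2$. The functional $\Gamma$ is concave, by the reverse Minkowski inequality. Let $\phi(z_1)=\Gamma(f(z_1,\cdot))$.

Fix $x_1$, and apply the inductive hypothesis to $h=\E[f(Z_1,\cdot)\mid X_1=x_1]$. By concavity,
\[ \E_{X'}[\ln g(x_1,X')]\ \ge\ \ln\Gamma(h)\ \ge\ \ln\E[\phi(Z_1)\mid X_1=x_1]. \]
Average over $X_1$ and apply the one-coordinate case to $\phi$. We obtain
\[ \E[\ln g(X)]\ \ge\ 2\ln\E\big[\sqrt{\phi(Z_1)}\big]\ =\ 2\ln\E\big[\sqrt{f(Z)}\big]. \]

\emph{The consequence.} If $f\le1$, then $\sqrt f\ge f$ and $g\le1$. So the nonnegative random variable $\ln(1/g(X))$ has mean at most $2\ln(1/\epsilon)$. By Markov's inequality, it exceeds $20\ln(1/\epsilon)$ with probability at most $0.1$.
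\end{proof}

\end{document}
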